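\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\title[Dixmier approximation via passive states]{An elementary proof of Dixmier approximation for $\mathrm{C}^*$-algebras with the QTS property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05; 46L30}
\keywords{Dixmier approximation, symmetric amenability, passive states}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cs}{$\mathrm{C}^*$}
\DeclareMathOperator{\mul}{m}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We give a short proof of Ozawa's Dixmier approximation theorem for unital
\Cs-algebras whose non-zero quotients all have tracial states.
The proof uses no von Neumann algebra theory: when averaging fails, the required
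trace is written down from a passive state.
We then recover Ozawa's characterization of symmetric amenability.
\end{abstract}
\maketitle

\section{Introduction}
Averaging over unitary conjugates does not change the values of an element at
tracial states. It is natural to ask when these values are the only obstruction
to making the element small by averaging. For finite von Neumann algebras the answer is
given by Dixmier's approximation theorem (\cite{dixmier}), and the Dixmier property of
simple \Cs-algebras was settled by Haagerup and Zsid\'o (\cite{hz}).
The general answer is the following theorem of Ozawa (Theorem 1 in \cite{ozawa}),
which we reprove in this note.
We write $\cU(A)$ for the unitary group of a unital \Cs-algebra $A$ and $T(A)$ for
its weak$^*$-compact set of tracial states. A supremum over an empty $T(A)$ is
taken to be $0$. One says that $A$ has the \emph{QTS property} (\cite{murphy})
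when $T(A/I)\neq\emptyset$ for all proper closed ideals $I$.

\begin{thm}\label{thm:qts}
Let $A$ be a unital \Cs-algebra. The two conditions below are equivalent.
\begin{enumerate}[$(\rm i)$]
\item $A$ has the QTS property.
\item Whenever $a\in A$ and $\sup_{\tau\in T(A)}|\tau(a)|<\e$, one can find
$u_1,\ldots,u_k$ in $\cU(A)$ with $\|\frac1k\sum_{i=1}^k u_iau_i^*\|<\e$.
\end{enumerate}
\end{thm}

The proof in \cite{ozawa} splits $A^{**}$ into its finite and properly infinite
summands. It applies the center-valued trace and Dixmier's theorem to the first,
and Halpern's theorem on the essential central range (Theorem 4.12 in \cite{halpern})
to the second, and then returns to $A$ by density of the unitary group.
As noted there, one can shorten this by quoting Theorem 5 in \cite{hz},
which is itself an averaging theorem for algebras with the QTS property.
Ng, Robert, and Skoufranis (\cite{nrs}) treat self-adjoint elements of arbitrary
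unital \Cs-algebras, by developing majorization in von Neumann algebras and applying
it to $A^{**}$. Archbold, Robert, and Tikuisis build on their result to handle
general elements (\cite{art}) and maximally mixed states (\cite{art2}).

The proof given here stays inside $A$ and uses none of these results.
It needs only functional calculus, the basic facts on states and approximate units,
and the Hahn--Banach and Banach--Alaoglu theorems.
If a self-adjoint element $a$ cannot be averaged down, then a state witnesses this,
and by compactness the state can be chosen to minimize the value at $a$ over its
unitary orbit. The second derivative test at this minimum gives an inequality
(Lemma~\ref{lem:passive}) from which one obtains, by an explicit formula, a trace that is at
least as large at $a$ (Lemma~\ref{lem:trace}). A similarity argument then
gives the sharp bound for elements that are not self-adjoint.

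The ingredients have their own history. Such minimizers are the passive states of
Pusz and Woronowicz (\cite{pw}), and Lemma~\ref{lem:passive} is a case of what
De Canni\`ere calls spectral passivity (\cite{dc}). The formula for the trace is
modeled on the way Cuntz and Pedersen extend traces from hereditary
subalgebras (\cite{cp}). The similarity is Rota's (\cite{rota}), successive averaging goes
back to Dixmier, and fullness conditions on the elements $\re(\lambda a)$ appear in
Section 4 of \cite{art}. What appears to be new is the passage from passive states to
traces, and the use of Rota's similarity to reach the norm estimate.

Theorem~\ref{thm:qts} is the key to Ozawa's description of symmetric amenability
(Theorem 2 in \cite{ozawa}). Give the algebraic tensor product $A\otimes_\IC A$ the
projective norm $\|\cdot\|_\wedge$ and the bimodule structure
$a\cdot(x\otimes y)\cdot b=ax\otimes yb$, and put $\mul(x\otimes y)=xy$.
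An \emph{approximate diagonal} for a unital $A$ is a bounded net $(\Delta_n)_n$ in
$A\otimes_\IC A$ with $\mul(\Delta_n)\to1$ and
$\|a\cdot\Delta_n-\Delta_n\cdot a\|_\wedge\to0$ for all $a\in A$.
It is \emph{symmetric} if each $\Delta_n$ is fixed by the flip
$x\otimes y\mapsto y\otimes x$, and $A$ is \emph{symmetrically amenable}
(\cite{johnson}) if it has a symmetric one. Put
\[
D(A)=\{\textstyle\sum_i x_i^*\otimes x_i\in A\otimes_\IC A : \sum_i\|x_i\|^2\le1\}.
\]

\begin{thm}\label{thm:symame}
Let $A$ be a unital \Cs-algebra. The four conditions below are equivalent.
\begin{enumerate}[$(\rm i)$]
\item $A$ is nuclear and has the QTS property.
\item There is an approximate diagonal $\Delta_n=\sum_i x_i(n)^*\otimes x_i(n)$ with
$\mul(\Delta_n)=1$, $\sum_i\|x_i(n)\|^2\to1$, and $\|1-\sum_i x_i(n)x_i(n)^*\|\to0$.
\item $A$ is symmetrically amenable.
\item There is a symmetric approximate diagonal in $D(A)$.
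\end{enumerate}
\end{thm}

We include the deduction of Theorem~\ref{thm:symame} in Section~\ref{sec:symame}.
It follows \cite{ozawa} and, as there, quotes the theorems of Connes and Haagerup on
amenability and nuclearity. The results of \cite{ozawa} on commutators and on
$\mathrm{W}^*$-bundles are not considered here.

\section{Passive states and traces}\label{sec:passive}

Let $A$ be a unital \Cs-algebra. An \emph{averaging operator} is a map of the form
$\Phi(x)=\frac1k\sum_{i=1}^k u_ixu_i^*$ with $u_i\in\cU(A)$.
Averaging operators are unital, positive, and contractive, they preserve every trace, and
they are closed under composition. An element is \emph{full} if it lies in no proper
closed two-sided ideal.

In this section we fix a self-adjoint $a\in A$, with positive and negative parts $a_\pm$,
so that $a=a_+-a_-$. We call a state $\omega$ \emph{passive} if
$\omega(uau^*)\geq\omega(a)$ for all $u\in\cU(A)$.

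\begin{lem}\label{lem:passive}
If $\omega$ is passive and $x\in a_+^{1/2}Aa_-^{1/2}$, then $\omega(xx^*)\le\omega(x^*x)$.
\end{lem}
\begin{proof}
Consider the bilinear form $B(y,z)=\omega([y,[a,z]])$. For self-adjoint $h$, the function
$s\mapsto\omega(e^{ish}ae^{-ish})$ has a minimum at $s=0$, where its second derivative
is $B(h,h)$. Thus $B(h,h)\geq0$. For any $y=h+ik$ with $h$ and $k$ self-adjoint, it follows that
\[
B(y^*,y)+B(y,y^*)=2B(h,h)+2B(k,k)\geq0.
\]
Put $x_t=e^{-ta}xe^{ta}$ and $f(t)=\omega([x_t^*,x_t])$.
Since $\frac{d}{dt}x_t=-[a,x_t]$ and $\frac{d}{dt}x_t^*=[a,x_t^*]$, one has
\[
f'(t)=-B(x_t,x_t^*)-B(x_t^*,x_t)\le0.
\]
Both $e^{-ta}a_+^{1/2}$ and $a_-^{1/2}e^{ta}$ have norm at most
$\sup_{s\geq0}s^{1/2}e^{-ts}$, so $x_t\to0$ as $t\to+\infty$.
Hence $f$ decreases to $0$, and $f(0)\geq0$.
\end{proof}

\begin{lem}\label{lem:trace}
If $\omega$ is passive and $a_-$ is full, then there is a positive tracial linear
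functional $\tau$ on $A$ with $\tau(a)\geq\omega(a)$.
\end{lem}
\begin{proof}
Let $L=Aa_-^{1/2}$. For $y\in A_+$, define
\[
\tau(y)=\inf\Big\{\sum_{i=1}^n\omega(x_i^*x_i) : n\geq1,\ x_1,\ldots,x_n\in L,\
y\le\sum_{i=1}^n x_ix_i^*\Big\}.
\]
By fullness, $1$ is a finite sum $\sum_l r_la_-s_l$, and so
$2\le\sum_l(r_la_-r_l^*+s_l^*a_-s_l)$. Thus there is a finite family $(e_l)$ in $L$ with
$\sum_le_le_l^*\geq1$, and $\tau$ is finite. It is clearly positively homogeneous and
subadditive. By adjoining small multiples of the $e_l$, we see that the infimum
may be taken over those families for which $z=\sum_ix_ix_i^*$ is invertible.

Take such a family for $y=\sum_{j=1}^m w_j^*w_j$, where $w_1,\ldots,w_m\in A$ are arbitrary.
The elements $x_{ji}=w_jz^{-1/2}x_i$ belong to $L$ and, because $z^{-1/2}yz^{-1/2}\le1$, satisfy
\begin{equation}\label{eq:split}
\sum_i x_{ji}x_{ji}^*=w_jw_j^*
\quad\mbox{and}\quad
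\sum_j x_{ji}^*x_{ji}\le x_i^*x_i.
\end{equation}
Hence $\sum_j\tau(w_jw_j^*)\le\sum_i\omega(x_i^*x_i)$, and taking the infimum gives
\[
\sum_{j=1}^m\tau(w_jw_j^*)\le\tau\Big(\sum_{j=1}^m w_j^*w_j\Big).
\]
The case $m=2$ with $w_j\geq0$ shows that $\tau$ is additive, so it extends to a positive
linear functional on $A$. The case $m=1$, applied to $w$ and to $w^*$, gives
$\tau(ww^*)=\tau(w^*w)$, so $\tau$ is tracial by polarization.

The one-element family $a_-^{1/2}$ shows that $\tau(a_-)\le\omega(a_-)$.
Finally, let $m=1$ and $w_1=a_+^{1/2}$ above. Then $x_{1i}\in a_+^{1/2}Aa_-^{1/2}$, and
\eqref{eq:split} and Lemma~\ref{lem:passive} give
\[
\omega(a_+)=\sum_i\omega(x_{1i}x_{1i}^*)\le\sum_i\omega(x_{1i}^*x_{1i})\le\sum_i\omega(x_i^*x_i).
\]
Therefore $\omega(a_+)\le\tau(a_+)$, and $\tau(a)\geq\omega(a)$ follows.
\end{proof}

\begin{prop}\label{prop:onesided}
Suppose that $a_-$ is full and that $\tau(a)\le0$ for all $\tau\in T(A)$.
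Then for each $\delta>0$, some averaging operator $\Phi$ satisfies $\Phi(a)\le\delta$.
\end{prop}
\begin{proof}
Suppose not. The elements $\Phi(a)$ are dense in the convex hull $C$ of the unitary orbit
of $a$. So $C$ misses the open convex set $O$ of self-adjoint elements with spectrum in
$(-\infty,\delta)$. By the Hahn--Banach theorem, there is a non-zero self-adjoint
functional $\psi$ with $\sup_O\psi\le\inf_C\psi$. Since $O-A_+\subset O$, this functional
is positive. We normalize it to be a state, and then $\sup_O\psi=\delta$.
Thus the set
\[
K=\{\omega\mbox{ a state on }A : \omega(uau^*)\geq\delta\mbox{ for all }u\in\cU(A)\}
\]
is non-empty. It is weak$^*$-compact and invariant under unitary conjugation, so a state
$\omega\in K$ that minimizes $\omega(a)$ exists and is passive.
Lemma~\ref{lem:trace} yields a positive trace $\tau$ with $\tau(a)\geq\omega(a)\geq\delta$.
Then $\tau/\tau(1)$ is a tracial state which is strictly positive at $a$, contrary to the hypothesis.
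\end{proof}

\section{QTS property and Dixmier approximation}\label{sec:dix}

For $a\in A$, we put $\rho(a)=\sup_{\tau\in T(A)}|\tau(a)|$ and denote by $w(a)$ the
numerical radius, that is, the supremum of $|\omega(a)|$ over all states $\omega$.
Recall that $w(a)$ dominates the spectral radius of $a$ and that $\|a\|\le2w(a)$.

\begin{proof}[Proof of Theorem~\ref{thm:qts}]
Ad $(\rm i)\Rightarrow(\rm ii)$.
Let $h$ be self-adjoint and $s>\rho(h)$. Then $(h-s)_-$ is full. Indeed, otherwise the QTS
property gives $\tau\in T(A)$ with $\tau((h-s)_-)=0$, and so $\tau(h)\geq s$.
We apply Proposition~\ref{prop:onesided} to $h-s$. Since $s$ and $\delta$ are arbitrary, we obtain:
\begin{equation}\label{eq:sa}
\mbox{if $h=h^*$ and $\rho(h)<s$, then $\Phi(h)\le s$ for some averaging operator $\Phi$.}
\end{equation}

Next we claim, for every $a\in A$:
\begin{equation}\label{eq:nr}
\mbox{if $\rho(a)<\e$, then $w(\Phi(a))<\e$ for some averaging operator $\Phi$.}
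\end{equation}
Choose $s>\rho(a)$ and $\delta>0$ with $s+\delta\|a\|<\e$, and let
$\lambda_1,\ldots,\lambda_n$ be $\delta$-dense in the unit circle. Averaging does not change $\rho$.
So, starting from $a_0=a$, we can use \eqref{eq:sa} with $h=\re(\lambda_ja_{j-1})$ to choose successively
$a_j=\Phi_j(a_{j-1})$ with $\re(\lambda_ja_j)\le s$. Each of these inequalities survives the later
averagings. Hence $\re(\lambda a_n)\le s+\delta\|a\|$ whenever $|\lambda|=1$, which proves \eqref{eq:nr}.

Now let $\rho(a)<\e$, and take $b=\Phi(a)$ as in \eqref{eq:nr}. The spectral radius of $b$ is
less than $\e$, so the series
\[
p=\sum_{n=0}^\infty\e^{-2n}(b^n)^*b^n\geq1
\]
converges in norm, and $b^*pb=\e^2(p-1)$. Thus $c=p^{1/2}bp^{-1/2}$ satisfies
$c^*c=\e^2(1-p^{-1})$, whence $\|c\|<\e$. Since $b$ and $c$ are similar, $\rho(b-c)=0$.
By \eqref{eq:nr} again, there is an averaging operator $\Psi$ with
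$2w(\Psi(b-c))<\e-\|c\|$. Therefore,
\[
\|\Psi\Phi(a)\|\le\|\Psi(c)\|+\|\Psi(b-c)\|<\e.
\]

Ad $(\rm ii)\Rightarrow(\rm i)$.
Let $I$ be a proper closed ideal and $(e_n)_n$ an approximate unit of positive contractions for $I$.
Every average of $1-e_n$ lies in $1+I$, and so has norm at least $1$.
By $(\rm ii)$ we have $\rho(1-e_n)\geq1$, and by compactness there is $\tau_n\in T(A)$ with $\tau_n(e_n)=0$.
For $x\in I$, the Cauchy--Schwarz inequality gives $\tau_n(xe_n)=0$, so
$|\tau_n(x)|\le\|x-xe_n\|\to0$. Any limit point of $(\tau_n)_n$ thus defines a tracial state on $A/I$.
\end{proof}

\section{Symmetric amenability}\label{sec:symame}

We quote two theorems about a unital \Cs-algebra $A$.
If $A$ has an approximate diagonal, then it is nuclear (Connes, \cite{connes}).
If $A$ is nuclear, then it has an approximate diagonal in $D(A)$
(Haagerup, Theorem 3.1 in \cite{haagerup}, in its approximate diagonal form).

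\begin{proof}[Proof of Theorem~\ref{thm:symame}]
Ad $(\rm i)\Rightarrow(\rm ii)$.
Let $(\Delta_n')_n$ be an approximate diagonal in $D(A)$. Since $m_n=\mul(\Delta'_n)\to1$,
we may assume that each $m_n$ is invertible, and
$\Delta_n''=m_n^{-1/2}\cdot\Delta_n'\cdot m_n^{-1/2}$ is again an approximate diagonal.
It has the form $\sum_iy_i^*\otimes y_i$ with $\sum_iy_i^*y_i=1$ and
$1\le\sum_i\|y_i\|^2\le\|m_n^{-1}\|$.
All tracial states vanish at $1-\sum_iy_iy_i^*$. Given $\eta>0$, Theorem~\ref{thm:qts} therefore provides
unitaries $u_1,\ldots,u_k$ such that $x_{ij}=k^{-1/2}u_jy_i$ satisfy
$\|1-\sum_{i,j}x_{ij}x_{ij}^*\|<\eta$. Note that $\sum_{i,j}x_{ij}^*x_{ij}=1$ and
$\sum_{i,j}\|x_{ij}\|^2=\sum_i\|y_i\|^2$.
The tensor $\Delta_{n,\eta}=\sum_{i,j}x_{ij}^*\otimes x_{ij}$ is the image of $\Delta_n''$
under the contractive bimodule map $x\otimes y\mapsto\frac1k\sum_jxu_j^*\otimes u_jy$.
Hence the net $(\Delta_{n,\eta})$, with $\eta\to0$, is as required.

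Ad $(\rm ii)\Rightarrow(\rm iv)$.
Write $\Delta_n=\sum_ix_i^*\otimes x_i$ and $s_n=\sum_i\|x_i\|^2$. The tensor
\[
\Delta_n^\sharp=s_n^{-2}\sum_{i,j}x_i^*x_j\otimes x_j^*x_i
\]
is symmetric and lies in $D(A)$. It is the image of $\Delta_n$ under the bimodule map
$x\otimes y\mapsto s_n^{-2}\sum_jxx_j\otimes x_j^*y$, whose norm is at most $s_n^{-1}$. Also
$\mul(\Delta_n^\sharp)=s_n^{-2}\sum_ix_i^*(\sum_jx_jx_j^*)x_i\to1$.
So $(\Delta_n^\sharp)_n$ is an approximate diagonal.

Ad $(\rm iv)\Rightarrow(\rm iii)\Rightarrow(\rm i)$.
The first implication is trivial, and $(\rm iii)$ gives nuclearity by Connes's theorem.
Symmetric amenability passes to quotients, so it remains to show that it forces $T(A)\neq\emptyset$.
Let $\Delta_n=\sum_ix_i\otimes y_i$ be a symmetric approximate diagonal. Fix a state $\omega$ and put
$f_n(b)=\sum_i\omega(x_iby_i)$. Flipping $a\cdot\Delta_n-\Delta_n\cdot a$ shows that
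\[
\Big\|\sum_i(x_i\otimes ay_i-x_ia\otimes y_i)\Big\|_\wedge\to0,
\]
and applying $x\otimes y\mapsto\omega(xby)$ gives $f_n(ba)-f_n(ab)\to0$.
A weak$^*$-limit point $f$ of the bounded net $(f_n)_n$ is thus tracial, with $f(1)=1$.
The positive part of $\re f$ is non-zero, and it is invariant under unitary conjugation by
uniqueness of the Jordan decomposition. Its normalization is a tracial state.
\end{proof}

\end{document}
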